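\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZT}{\mathbb T}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZI}{\mathbb I}

\begin{document}

\title{On the converse of Bourgain's entropy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37A30, 42B25}
\keywords{bounded entropy, ergodic averages, Riemann sums, sweeping out property, Kakeya sets}

\begin{abstract}
We construct an increasing sequence of integers whose ergodic averages $A_N$ satisfy
\[
\sum_j\|A_{N_{j+1}}f-A_{N_j}f\|_2^2\le C\|f\|_2^2
\]
for all $N_1<N_2<\ldots$ in every dynamical system, and are strong sweeping out in every aperiodic system. So the entropy condition, which by Bourgain's theorem is necessary for almost everywhere convergence on $L^\infty$, is not sufficient. We also construct a strong sweeping out sequence of Riemann sums on $\ZT^2$ which is unitarily equivalent to an almost everywhere convergent sequence of Riemann sums on $\ZT$.
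\end{abstract}
\maketitle

\section{Introduction}

By a system $(X,\mu,T)$ we mean an invertible measure preserving transformation of a Lebesgue probability space. An increasing sequence of positive integers $a_n$ defines the ergodic averages
\begin{equation}\label{A}
A_Nf(x)=\frac1N\sum_{n=1}^Nf(T^{a_n}x).
\end{equation}
A finite subgroup $K$ of the torus $\ZT^d=\ZR^d/\ZZ^d$ defines the Riemann sum
\[
R_Kf(x)=\frac1{\#K}\sum_{y\in K}f(x+y).
\]
For the subgroup of $\ZT$ of order $m$ we write $R_m$. Given a sequence of operators $U_n$, let $\mathcal N_f(\delta)$ be the least number of closed balls of radius $\delta$ in $L^2$ which cover the orbit $\{U_nf:n\ge1\}$. The following is a case of the entropy theorem of \cite{Bour}.

\begin{theorem}[J. Bourgain]\label{T1}
Let $U_n$ be the averages \eqref{A} in an ergodic system, or a sequence of convolutions with probability measures on $\ZT^d$. If $U_nf$ converges almost everywhere for every $f\in L^\infty$, then
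\begin{equation}\label{ent}
\sup_{\|f\|_2\le1}\mathcal N_f(\delta)<\infty\quad\text{for all }\delta>0.
\end{equation}
\end{theorem}

This theorem has become a standard way to prove divergence; see M.~Weber's survey \cite{Web}. In many examples the divergence is as bad as possible. A sequence $U_n$ is called \emph{strong sweeping out} if there are sets $E$ of arbitrarily small measure with
\[
\limsup_{n\to\infty}U_n\ZI_E=1,\qquad\liminf_{n\to\infty}U_n\ZI_E=0\quad\text{a.e.}
\]
M.~Akcoglu, A.~Bellow, R.~L.~Jones, V.~Losert, K.~Reinhold-Larsson and M.~Wierdl \cite{Akc} established this property for lacunary sequences and for Riemann sums. Recently F.~Brokering Pinilla and B.~Krause \cite{BK} obtained it for a nonnegative strongly ergodic weight. On the other side, for the usual averages $a_n=n$, R.~L.~Jones, I.~Ostrovskii and J.~Rosenblatt \cite{JOR} proved that
\begin{equation}\label{var}
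\sum_{j}\|A_{N_{j+1}}f-A_{N_j}f\|_2^2\le C\|f\|_2^2\quad\text{for all }N_1<N_2<\ldots.
\end{equation}
Applying \eqref{var} to a maximal $\delta$-separated subset of the orbit, we get $\mathcal N_f(\delta)\le1+C\delta^{-2}$ for $\|f\|_2\le1$. This is the entropy bound of M.~Talagrand \cite{Tal}.

We study the converse problem: does \eqref{ent} imply almost everywhere convergence for bounded functions? Divergent orthogonal series show that such an implication cannot come from Hilbert space considerations alone. Their partial sums are not positive operators, however, and we know of no earlier answer for the averages \eqref{A} or for Riemann sums. We prove that the answer is negative, even if \eqref{ent} is strengthened to \eqref{var}.

\begin{theorem}\label{T2}
Let $\omega(n)\ge1$ and $\omega(n)\to\infty$. There is an increasing sequence of positive integers $a_n\le n\omega(n)$ with the following properties.
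\begin{enumerate}
\item[(a)] In every system the averages \eqref{A} satisfy \eqref{var} with an absolute constant $C$. Moreover, for each $f\in L^2$ they converge in $L^2$ to the projection of $f$ on the invariant functions.
\item[(b)] In every aperiodic system the averages \eqref{A} are strong sweeping out.
\end{enumerate}
\end{theorem}

The growth condition cannot be improved, because by Birkhoff's theorem (b) fails whenever $a_n=O(n)$. The next theorem shows that, for convolutions on tori, no other condition on the Hilbert space geometry of the orbits can characterize convergence either.

\begin{theorem}\label{T3}
There are finite subgroups $K_n\subset\ZT^2$, distinct positive integers $m_n$ and a unitary operator $V:L^2(\ZT^2)\to L^2(\ZT)$ with $V1=1$, such that
\begin{enumerate}
\item[(a)] $R_{K_n}=V^{-1}R_{m_n}V$ for all $n$;
\item[(b)] $R_{m_n}f\to\int_\ZT f$ almost everywhere for every $f\in L\log L(\ZT)$;
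\item[(c)] the sequence $R_{K_n}$ is strong sweeping out;
\item[(d)] among any three of the groups $K_n$, one lies in the sum of the other two.
\end{enumerate}
\end{theorem}

W.~Rudin \cite{Rud} showed that Riemann sums along a family of subgroups of $\ZT$ diverge for some bounded function if the family has infinite breadth. This means that it has arbitrarily large finite subfamilies in which no group lies in the sum of the others. By (c) and (d), this is not the only obstruction to convergence on $\ZT^2$. We do not decide whether it is the only one on $\ZT$.

Both theorems rest on a finite analogue of the Nikodym set (Lemma \ref{L2}). It is obtained from a variant of the known digit construction of small Kakeya sets modulo prime powers. That construction goes back to E.~Sawyer \cite{Saw} in the real case; see R.~Fraser \cite{Fra}, J.~Hickman and J.~Wright \cite{HW} and M.~Dhar \cite{Dhar}. Entropy does not detect such a set because, after a suitable ordering of the directions, each frequency is preserved by only one interval of directions (Lemma \ref{L3}).

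\section{Proof of theorems}

We write $e(t)=e^{2\pi it}$ and $\ZZ_q=\ZZ/q\ZZ$, and we put $|G|=\#G/q^2$ for $G\subset\ZZ_q^2$. The letter $C$ denotes absolute constants. Let $q=2^n$. For $1\le j\le q$ let $\theta(j)\in\{0,\ldots,q-1\}$ be obtained by reversing the $n$ binary digits of $j-1$, and put
\[
L_j=\{(x,\theta(j)x):x\in\ZZ_q\}.
\]
A translate of one of the subgroups $L_j$ is called a line.

\begin{lemma}\label{L1}
For any integers $r\ge h\ge1$ there are $q=2^n\ge2^r$ and a union of lines $\Gamma\subset\ZZ_q^2$ such that
\[
|\Gamma\setminus W|\le2^{-r},\qquad|\Gamma\cap W|\ge4^{-h},
\]
where $W=\{(x,y)\in\ZZ_q^2:2^h\mid x\}$.
\end{lemma}

\begin{proof}
Let $v(c)$ be the exponent of $2$ in an integer $c\ne0$. List the integers in $[1,2^r)$ which are not divisible by $2^h$ as $c_0,\ldots,c_{s-1}$, in such a way that $v(c_i)$ is nondecreasing. Put $n=rs$. For $\theta=\sum_{k<n}\theta_k2^k$ with $\theta_k\in\{0,1\}$, take the line
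\begin{equation}\label{line}
y=\theta x-\sum_{k<n}\theta_k2^kc_{\lfloor k/r\rfloor}
=\sum_{k<n}\theta_k2^k\big(x-c_{\lfloor k/r\rfloor}\big).
\end{equation}
Let $\Gamma$ be the union of these lines, and let $\Gamma_x=\{y:(x,y)\in\Gamma\}$.

If $2^h\nmid x$, then $x\equiv c_i\pmod{2^r}$ for some $i$. Every term of the last sum in \eqref{line} with $k\ge ir$ is then divisible by $2^{(i+1)r}$. The sum of the terms with $k<ir$ takes at most $2^{ir}$ values. Hence
\[
\#\Gamma_x\le2^{ir}\cdot2^{n-(i+1)r}=2^{n-r},
\]
which is the first inequality.

If $2^h\mid x$, then $v(x-c_i)=v(c_i)<h$ for all $i$. So the numbers
\[
v\big(2^k(x-c_{\lfloor k/r\rfloor})\big)=k+v(c_{\lfloor k/r\rfloor})
\]
increase strictly with $k$, and they are less than $n$ for $k<n-h$. Looking at the lowest digit where two slopes differ, we see that different $\theta<2^{n-h}$ give different values of \eqref{line} modulo $2^n$. Thus $\#\Gamma_x\ge2^{n-h}$. Since $|W|=2^{-h}$, the second inequality follows.
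\end{proof}

\begin{lemma}\label{L2}
For any $0<\varepsilon<1$ there are arbitrarily large $q=2^n$ and sets $G,H\subset\ZZ_q^2$ such that $|G|<\varepsilon$, $|H|>1-\varepsilon$ and
\begin{equation}\label{nik}
\max_{1\le j\le q}\#\big((z+L_j)\cap G\big)>(1-\varepsilon)q,\quad z\in H.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h$ with $2^{-h}<\varepsilon$, put $m=h4^h$, and apply Lemma \ref{L1} with any $r\ge h$ for which $m2^{-r}<\varepsilon$. For independent uniformly distributed points $z_1,\ldots,z_m\in\ZZ_q^2$ put
\[
G=\bigcup_{i=1}^m\big((\Gamma\setminus W)+z_i\big),\qquad
H=\bigcup_{i=1}^m\big((\Gamma\cap W)+z_i\big).
\]
We always have $|G|<\varepsilon$. The expectation of $1-|H|$ is at most $(1-4^{-h})^m\le e^{-h}<\varepsilon$, so we can fix the $z_i$ with $|H|>1-\varepsilon$. Each point of $\Gamma\cap W$ lies on a line contained in $\Gamma$, and $(1-2^{-h})q$ points of this line are outside $W$. This gives \eqref{nik}.
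\end{proof}

Let $\mathcal D(q)$ be the family of proper dyadic subintervals of $\{1,\ldots,q\}$, that is, of the sets $\{u2^k+1,\ldots,(u+1)2^k\}$ with $0\le k<n$ and $0\le u<2^{n-k}$. For $\xi=(a,b)\in\ZZ_q^2$ put
\[
J(\xi)=\{1\le j\le q:\ a+\theta(j)b=0\text{ in }\ZZ_q\}.
\]

\begin{lemma}\label{L3}
We have $J(0)=\{1,\ldots,q\}$ and $\{J(\xi):\xi\ne0\}=\mathcal D(q)\cup\{\varnothing\}$. Moreover,
\begin{equation}\label{char}
q\,\ZI_{L_j}(z)=\sum_{\xi:\,j\in J(\xi)}e(\xi\cdot z/q).
\end{equation}
\end{lemma}

\begin{proof}
The claim about $J(0)$ is obvious. If $b=0$ and $a\ne0$, then $J(\xi)=\varnothing$. If $b\ne0$ and $v(b)=k$, then the set of solutions of $a+\theta b=0$ is empty or is a residue class modulo $2^{n-k}$. Every such class occurs with $b=2^k$. Prescribing the lowest $n-k$ digits of $\theta(j)$ is the same as prescribing the highest $n-k$ digits of $j-1$. So these classes correspond exactly to the intervals in $\mathcal D(q)$. Finally, the sum in \eqref{char} runs over the annihilator of $L_j$, which has $q$ elements, and \eqref{char} is the orthogonality of characters.
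\end{proof}

From now on $q_i$, $G_i$, $H_i$, $i\ge1$, are given by Lemma \ref{L2} with $\varepsilon=2^{-i}$, and they are chosen so that $1=q_0<q_1<q_2<\ldots$. To transfer these sets to the integers we put
\[
Q_0=1,\qquad B_i=2Q_{i-1},\qquad Q_i=B_iq_i^3,\quad i\ge1,
\]
and define $\varphi_i:\ZZ\to\ZZ_{q_i}^2$ by
\[
\varphi_i(t)=\big(\lfloor t/B_i\rfloor,\ \lfloor t/(B_iq_i^2)\rfloor\big)\bmod q_i.
\]
This map has period $Q_i$, takes all values equally often in a period, and satisfies
\begin{equation}\label{carry}
\varphi_i(t+t')-\varphi_i(t)-\varphi_i(t')\in\{0,1\}^2.
\end{equation}
For $1\le j\le q_i$ and $k\in\ZZ$ let
\[
S_{i,j}=\varphi_i^{-1}(L_j),\qquad
\gamma_{i,j}(k)=\frac{q_i}{Q_i}\sum_{t\in S_{i,j},\ 0\le t<Q_i}e(kt/Q_i).
\]
The set $S_{i,j}$ has density $1/q_i$, so $\gamma_{i,j}(0)=1$. We also put $\gamma_{i,0}=\gamma_{i,q_i+1}=0$. We shall use the kernel
\[
D_B(\beta)=\frac1B\sum_{t=0}^{B-1}e(t\beta),\qquad
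|D_B(\beta)|\le\min\Big\{1,\frac1{2B\|\beta\|}\Big\},
\]
where $\|\beta\|$ is the distance from $\beta$ to $\ZZ$.

\begin{lemma}\label{L4}
For all $i\ge1$ and $k\in\ZZ$,
\[
\sum_{j=0}^{q_i}|\gamma_{i,j+1}(k)-\gamma_{i,j}(k)|\le4|D_{B_i}(k/Q_i)|.
\]
\end{lemma}

\begin{proof}
We omit the index $i$. Write $t\in[0,Q)$ as $t=t_0+B(t_1+q^2t_2)$ with $0\le t_0<B$, $0\le t_1<q^2$ and $0\le t_2<q$. Then $\varphi(t)=(t_1,t_2)\bmod q$. By \eqref{char},
\[
\gamma_j(k)=\sum_\xi c_\xi\,\ZI_{J(\xi)}(j),\quad0\le j\le q+1,
\]
where for $\xi=(a,b)$
\[
c_\xi=\frac1Q\sum_{t=0}^{Q-1}e\Big(\frac{\xi\cdot\varphi(t)}q+\frac{kt}Q\Big)
=D_B\Big(\frac kQ\Big)D_{q^2}\Big(\frac aq+\frac k{q^3}\Big)D_q\Big(\frac{b+k}q\Big).
\]
The last factor equals $1$ for one $b\in\ZZ_q$ and vanishes for the others. For all $a\in\ZZ_q$ with at most one exception we have $\|a/q+k/q^3\|\ge1/(2q)$, and then the middle factor has modulus at most $1/q$. Therefore $\sum_\xi|c_\xi|\le2|D_B(k/Q)|$. By Lemma \ref{L3}, each function $\ZI_{J(\xi)}$ has total variation at most $2$, and the lemma follows.
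\end{proof}

We now define the sequence of Theorem \ref{T2}. Enumerate the pairs $(i,j)$, $i\ge1$, $1\le j\le q_i$, in lexicographic order by $l=1,2,\ldots$. If $l$ corresponds to $(i,j)$, write $i(l)=i$ and $S_l=S_{i,j}$. Put also $i(0)=0$ and $S_0=\ZZ$. Given integers $0=P_0<P_1<\ldots$, we call $I_l=(P_l,P_{l+1}]\cap\ZZ$ the $l$-th block. The union of the blocks with $i(l)=i$ is called the $i$-th stage. Let $a_1<a_2<\ldots$ be the elements of
\[
\bigcup_{l\ge0}(S_l\cap I_l).
\]
Put
\[
w(t)=1/q_{i(l)}\quad(t\in I_l),\qquad M(x)=\sum_{t=1}^xw(t).
\]
Thus $w$ is nonincreasing and $w(1)=1$. We choose $P_1,P_2,\ldots$ successively so that, with $i=i(l)$,
\begin{align}
&Q_i\mid P_{l+1}-P_l,\qquad P_{l+1}-P_l\ge2^iq_iP_l,&&l\ge0,\label{P1}\\
&M(P_l)\ge4\Big(\sum_{l'\le l}Q_{i(l')}^2\Big)^2,&&l\ge1,\label{P2}\\
&\omega(n)\ge2q_i\quad\text{for all }n\ge M(P_l)/2,&&l\ge1.\label{P3}
\end{align}
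This is possible, because $M(P_l)\to\infty$ when $P_l\to\infty$ with $P_0,\ldots,P_{l-1}$ fixed.

Let $|\alpha|\le1/2$. Denote by $k_i$ an integer nearest to $Q_i\alpha$, taking $k_i=0$ if $|\alpha|\le1/(2Q_i)$, and put $\beta_i=\alpha-k_i/Q_i$. For $t$ in the block corresponding to $(i,j)$ let $\gamma(t)=\gamma_{i,j}(k_i)$ and $\beta(t)=\beta_i$. For $t\in I_0$ let $\gamma(t)=1$ and $\beta(t)=\alpha$.

\begin{lemma}\label{L5}
For $|\alpha|\le1/2$, $N\ge1$ and $x=a_N$ we have
\begin{equation}\label{appr}
\Big|\sum_{n=1}^Ne(a_n\alpha)-\sum_{t=1}^xw(t)\gamma(t)e(t\beta(t))\Big|\le\frac12\sqrt{M(x)}.
\end{equation}
In particular,
\begin{equation}\label{count}
|N-M(a_N)|\le\frac12\sqrt{M(a_N)}\le\frac12M(a_N),
\end{equation}
and $a_N\le N\omega(N)$.
\end{lemma}

\begin{proof}
The block $I_0$ contributes equally to the two sums. For the block corresponding to $(i,j)$ we use the expansion
\[
\ZI_{S_{i,j}}(t)=\frac1{q_i}\sum_{k\bmod Q_i}\gamma_{i,j}(k)e(-kt/Q_i),\qquad|\gamma_{i,j}(k)|\le1.
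\]
Multiply it by $e(t\alpha)$ and sum over the part of the block lying in $[1,x]$. The term $k=k_i$ gives the corresponding part of the second sum in \eqref{appr}. For any other residue $k$ we have $\|\alpha-k/Q_i\|\ge1/(2Q_i)$, so the geometric sum has modulus at most $Q_i$. Hence the block contributes an error of at most $Q_i^2$, and \eqref{P2} gives \eqref{appr}.

Taking $\alpha=0$ we get \eqref{count}. If $a_N\in I_l$ with $l\ge1$, then $N\ge M(a_N)/2$. So $N\ge a_N/(2q_{i(l)})$ and $N\ge M(P_l)/2$, and \eqref{P3} gives $a_N\le N\omega(N)$. If $a_N\in I_0$, then $a_N=N$.
\end{proof}

For a sequence $y=(y_N)_{N\ge1}$ define the seminorm
\[
\|y\|_*=\sum_{k\ge0}\Omega_k(y),\qquad
\Omega_k(y)=\max_{2^k\le N,N'\le2^{k+1}}|y_N-y_{N'}|.
\]
Clearly
\begin{equation}\label{semi}
\|y\|_*\le\sum_N|y_{N+1}-y_N|,\qquad
\|y\|_*\le2\sum_{k\ge0}\ \max_{2^k\le N\le2^{k+1}}|y_N|.
\end{equation}
For a function $F$ on the positive integers, we write $\|F\|_a$ for the seminorm $\|\cdot\|_*$ of the sequence $F(a_N)$.

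\begin{lemma}\label{L6}
Let $\tau\ge0$ be an integer, let $|\beta|\le1/2$, and put
\[
F_{\tau,\beta}(x)=\frac1{M(x)}\sum_{\tau<t\le x}w(t)e(t\beta).
\]
Then $\|F_{\tau,\beta}\|_a\le C$.
\end{lemma}

\begin{proof}
The function $F_{\tau,0}$ is nondecreasing with values in $[0,1]$, so we may suppose $\beta\ne0$. Put $x_0=\max\{\tau,\lfloor1/|\beta|\rfloor\}$ and $M_0=M(x_0)$. Note that $x_0|\beta|\ge1/2$. The function
\[
g(x)=\frac1{M(x)}\sum_{\tau<t\le\min\{x,x_0\}}w(t)
\]
has values in $[0,1]$, is nondecreasing for $x\le x_0$ and is nonincreasing for $x\ge x_0$. Hence $\|g\|_a\le2$. We claim that
\begin{equation}\label{rem}
|F_{\tau,\beta}(x)-g(x)|\le2\pi\min\Big\{\frac{M(x)}{M_0},\frac{M_0}{M(x)}\Big\}.
\end{equation}

For $x\le\tau$ the left side vanishes. If $\tau<x\le x_0$, then $x_0\le1/|\beta|$, and the left side is at most
\[
2\pi x|\beta|\le2\pi x/x_0\le2\pi M(x)/M_0,
\]
since $M(x)/x$ is nonincreasing. If $x>x_0$, summation by parts gives
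\[
\Big|\sum_{x_0<t\le x}w(t)e(t\beta)\Big|\le\frac{w(x_0)}{2|\beta|}\le x_0w(x_0)\le M_0,
\]
so the left side is at most $3M_0/M(x)$. This proves \eqref{rem}.

By \eqref{count} we have $2N/3\le M(a_N)\le2N$. Therefore \eqref{semi} and \eqref{rem} yield
\[
\|F_{\tau,\beta}-g\|_a\le C\sum_{k\ge0}\min\{2^k/M_0,\,M_0/2^k\}\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{L7}
Let $\sigma_N(\alpha)=\frac1N\sum_{n=1}^Ne(a_n\alpha)$. For all real $\alpha$ and all $N_1<N_2<\ldots$ we have
\begin{equation}\label{mult}
\sum_j|\sigma_{N_{j+1}}(\alpha)-\sigma_{N_j}(\alpha)|^2\le C.
\end{equation}
If $\alpha\notin\ZZ$, then $\sigma_N(\alpha)\to0$.
\end{lemma}

\begin{proof}
We may suppose $0<|\alpha|\le1/2$, and we write $\sigma_N=\sigma_N(\alpha)$. Put
\[
\Phi(x)=\frac1{M(x)}\sum_{t=1}^xw(t)\gamma(t)e(t\beta(t)).
\]
By Lemma \ref{L5} and the bound $|\sigma_N|\le1$,
\begin{equation}\label{close}
|\sigma_N-\Phi(a_N)|\le M(a_N)^{-1/2}\le CN^{-1/2}.
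\end{equation}
Let $i_0\ge1$ be the first index with $|\alpha|>1/(2Q_{i_0})$. Split $\Phi=\Psi+\sum_{i\ge i_0}\Phi_i$, where $\Phi_i$ is the contribution of the $i$-th stage and $\Psi$ is the contribution of the stages $i<i_0$. Let $\tau_{i,0}<\ldots<\tau_{i,q_i}$ be the endpoints of the blocks of the $i$-th stage.

For $i<i_0$ we have $k_i=0$, so $\gamma(t)=1$ and $\beta(t)=\alpha$ on these stages. Consequently
\[
\Psi=F_{0,\alpha}-F_{\tau_{i_0,0},\alpha},\qquad
\Phi_i=\sum_{j=0}^{q_i}\big(\gamma_{i,j+1}(k_i)-\gamma_{i,j}(k_i)\big)F_{\tau_{i,j},\beta_i}.
\]
Lemmas \ref{L4} and \ref{L6}, together with $|F_{\tau,\beta}|\le1$, give
\begin{equation}\label{stage}
\|\Psi\|_a\le C,\qquad
\|\Phi_i\|_a+\sup_x|\Phi_i(x)|\le C|D_{B_i}(k_i/Q_i)|.
\end{equation}
For $i\ge i_0$ we have $1\le|k_i|\le Q_i/2$, because $Q_i$ is even. Hence
\[
\|k_i/Q_i\|=|k_i|/Q_i\ge|\alpha|/2>1/(4Q_{i_0}).
\]
Since $B_{i_0+1}=2Q_{i_0}$ and $B_{i+1}\ge2B_i$, it follows that
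\begin{equation}\label{sum}
\sum_{i\ge i_0}|D_{B_i}(k_i/Q_i)|\le1+\sum_{i>i_0}\frac{2Q_{i_0}}{B_i}\le3.
\end{equation}
From \eqref{semi} and \eqref{close}--\eqref{sum} we obtain $\|\sigma\|_*\le C$.

Each of the functions $\Psi$ and $\Phi_i$ tends to zero as $x\to\infty$, because its numerator is eventually constant and $M(x)\to\infty$. By \eqref{stage} and \eqref{sum} the series $\sum\Phi_i$ converges uniformly. So $\sigma_N\to0$.

It remains to deduce \eqref{mult}. We have $|\sigma_{N+1}-\sigma_N|\le2/(N+1)$, so the total variation of $\sigma$ on $[2^k,2^{k+1}]$ is at most $2$. Thus the terms of \eqref{mult} with $[N_j,N_{j+1}]\subset[2^k,2^{k+1}]$ contribute at most $2\Omega_k(\sigma)$. If $[N_j,N_{j+1}]$ lies in no such interval, then
\[
|\sigma_{N_{j+1}}-\sigma_{N_j}|^2\le2|\sigma_{N_{j+1}}-\sigma_{N_j}|\le2\sum_k\Omega_k(\sigma),
\]
where $k$ runs over the indices for which the real intervals $(2^k,2^{k+1})$ and $(N_j,N_{j+1})$ meet. For such $k$ the interval $(N_j,N_{j+1})$ contains $2^k$ or $2^{k+1}$, so each $k$ occurs for at most two values of $j$. Altogether the sum in \eqref{mult} is at most $6\|\sigma\|_*$.
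\end{proof}

The last lemma is a form of the criterion of A.~del Junco and J.~Rosenblatt \cite{dJR}. We include its short proof.

\begin{lemma}\label{L8}
Let each $U_n$ be a finite convex combination of operators $f\mapsto f\circ S$, where the maps $S$ preserve a probability measure $\mu$. Suppose that for any $\varepsilon>0$ and $n_0$ there are a set $G$ and a finite set $\Lambda$ of indices greater than $n_0$ such that
\begin{equation}\label{crit}
\mu(G)<\varepsilon,\qquad
\mu\Big\{\max_{n\in\Lambda}U_n\ZI_G>1-\varepsilon\Big\}>1-\varepsilon.
\end{equation}
Then $U_n$ is strong sweeping out.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose successively numbers $\varepsilon_s>0$, sets $X_s$ and finite sets $\Lambda_s\subset(s,\infty)$ so that \eqref{crit} holds for $(\varepsilon,G,\Lambda)=(\varepsilon_s,X_s,\Lambda_s)$, and
\[
\varepsilon_s\Big(1+\sum_{s'<s}\#\Lambda_{s'}\Big)\le\eta2^{-s},\quad s=1,2,\ldots.
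\]
Put $E_0=\varnothing$. Let $E_s=E_{s-1}\cup X_s$ for odd $s$ and $E_s=E_{s-1}\setminus X_s$ for even $s$, and let $E=\liminf E_s$. Then $\mu(E)<\eta$, and $E$ coincides with $E_s$ outside $Z_s=\bigcup_{s'>s}X_{s'}$. We have
\[
\sum_s\sum_{n\in\Lambda_s}\int U_n\ZI_{Z_s}\,d\mu=\sum_s\#\Lambda_s\cdot\mu(Z_s)\le\eta,
\]
so $\max_{n\in\Lambda_s}U_n\ZI_{Z_s}\to0$ almost everywhere. By the Borel--Cantelli lemma, for almost every $x$ and all large $s$ there is $n_s\in\Lambda_s$ with $U_{n_s}\ZI_{X_s}(x)>1-\varepsilon_s$. Finally,
\[
\ZI_E\ge\ZI_{X_s}-\ZI_{Z_s}\quad(s\text{ odd}),\qquad
\ZI_E\le1-\ZI_{X_s}+\ZI_{Z_s}\quad(s\text{ even}).
\]
Hence $U_{n_s}\ZI_E(x)$ tends to $1$ along odd $s$ and to $0$ along even $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The growth bound is contained in Lemma \ref{L5}. If $\nu_f$ is the spectral measure of $f$, then $\nu_f(\ZT)=\|f\|_2^2$ and
\[
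\|A_Nf-A_{N'}f\|_2^2=\int_\ZT|\sigma_N(\alpha)-\sigma_{N'}(\alpha)|^2\,d\nu_f(\alpha).
\]
So \eqref{var} follows from \eqref{mult}. By Lemma \ref{L7} the functions $\sigma_N$ converge boundedly to $\ZI_{\{0\}}$ on $\ZT$, which gives the convergence in $L^2$. This proves (a).

To prove (b), fix $i\ge1$ and put
\[
G^*=\varphi_i^{-1}\big(G_i+\{0,1\}^2\big),\qquad H^*=\varphi_i^{-1}(H_i).
\]
These sets have period $Q_i$. The density of $G^*$ is less than $4\cdot2^{-i}$, and the density of $H^*$ is greater than $1-2^{-i}$.

Let $t\in H^*$. Choose $j$ attaining the maximum in \eqref{nik} for $z=\varphi_i(t)$, and let $I_l$ be the block corresponding to $(i,j)$. Its length is a multiple of $Q_i$, so $\varphi_i(a)$ is equidistributed over $L_j$ as $a$ runs over $S_l\cap I_l$. By \eqref{nik} and \eqref{carry}, the proportion of these $a$ with $t+a\in G^*$ exceeds $1-2^{-i}$.

By \eqref{P1}, the block contains at least $2^iP_l$ terms of the sequence, while at most $P_l$ terms precede it. Hence the number $N_{i,j}=\#\{n:a_n\le P_{l+1}\}$ is at least $2^i$, and
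\begin{equation}\label{good}
\frac1{N_{i,j}}\sum_{n=1}^{N_{i,j}}\ZI_{G^*}(t+a_n)>(1-2^{-i})^2>1-2\cdot2^{-i}.
\end{equation}

Let $P$ be the right endpoint of the $i$-th stage, and let $p>2^iP$ be a multiple of $Q_i$. In an aperiodic system, Rokhlin's lemma gives disjoint sets $Y,TY,\ldots,T^{p-1}Y$ with $p\mu(Y)>1-2^{-i}$. Put
\[
G=\bigcup_{t\in G^*,\ 0\le t<p}T^tY,\qquad
H=\bigcup_{t\in H^*,\ 0\le t<p-P}T^tY.
\]
Then $\mu(G)<4\cdot2^{-i}$ and $\mu(H)>1-3\cdot2^{-i}$. By \eqref{good},
\[
\max_{1\le j\le q_i}A_{N_{i,j}}\ZI_G(x)>1-2\cdot2^{-i},\quad x\in H.
\]
Since $i$ is arbitrary, Lemma \ref{L8} gives (b).
\end{proof}

A set of positive integers is called a chain if it is totally ordered by divisibility. For Theorem \ref{T3} we need the following extension of B.~Jessen's theorem \cite{Jes}.

\begin{theorem}[L. Dubins and J. Pitman \cite{DP}]\label{T4}
Let $m_n$ be distinct positive integers. Suppose there are two chains such that each $m_n$ is the least common multiple of an element of the first and an element of the second. Then $R_{m_n}f\to\int_\ZT f$ almost everywhere for every $f\in L\log L(\ZT)$.
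\end{theorem}

\begin{proof}[Proof of Theorem \ref{T3}]
Both sequences are indexed by the pairs $(i,j)$, $i\ge1$, $1\le j\le q_i$, in lexicographic order. Put $d_i=q_0q_1\cdots q_{i-1}$. Let $K_{i,j}$ be the subgroup of $\ZT^2$ generated by
\[
\Big(\frac1{d_i},0\Big),\qquad\Big(0,\frac1{d_i}\Big),\qquad
\Big(\frac1{d_iq_i},\frac{\theta(j)}{d_iq_i}\Big),
\]
where $\theta(j)$ is defined with respect to $q_i$. Next choose distinct primes $p_{i,I}$, $i\ge1$, $I\in\mathcal D(q_i)$, and put
\[
\Pi_1=1,\qquad\Pi_{i+1}=\Pi_i\prod_{I\in\mathcal D(q_i)}p_{i,I},\qquad
m_{i,j}=\Pi_i\prod_{I\in\mathcal D(q_i),\ j\notin I}p_{i,I}.
\]

A Riemann sum either preserves a given character or sends it to zero. For $J\in\mathcal D(q_i)\cup\{\varnothing\}$, we say that a character has type $(i,J)$ if the sum with index $(i',j)$ preserves it exactly when
\[
i'<i,\qquad\text{or}\qquad i'=i\ \text{ and }\ j\in J.
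\]

Take first a frequency $\xi\in\ZZ^2\setminus\{0\}$, and let $i$ be the largest index with $\xi\in d_i\ZZ^2$. Then $\eta=\xi/d_i\bmod q_i$ is nonzero. By the definition of the groups $K_{i',j}$, the character $e(\xi\cdot x)$ has type $(i,J(\eta))$. By Lemma \ref{L3} every type occurs. Each occurs infinitely often, since adding an element of $d_{i+1}\ZZ^2$ to $\xi$ does not change its type.

Take now $\xi\in\ZZ\setminus\{0\}$. The sum $R_m$ preserves $e(\xi x)$ if and only if $m\mid\xi$. Let $i$ be the largest index with $\Pi_i\mid\xi$. Then $e(\xi x)$ has type $(i,J)$, where
\[
J=\bigcap\{I\in\mathcal D(q_i):p_{i,I}\nmid\xi\}.
\]
This is the intersection of a nonempty family of dyadic intervals, so it belongs to $\mathcal D(q_i)\cup\{\varnothing\}$. A given $J\in\mathcal D(q_i)$ occurs for $\xi=\Pi_{i+1}/p_{i,J}$, and $J=\varnothing$ occurs for $\xi=\Pi_{i+1}/(p_{i,\{1\}}p_{i,\{2\}})$. Adding multiples of $\Pi_{i+1}$, we see that here too every type occurs infinitely often.

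Hence there is a bijection $\ZZ^2\to\ZZ$ which sends $0$ to $0$ and preserves types. It induces a unitary operator $V$ with $V1=1$ which satisfies (a).

The numbers $m_{i,j}$ are distinct. Indeed, $p_{i,\{j\}}$ divides $m_{i,j'}$ exactly when $j'\ne j$, and $m_{i,j}$ is a proper divisor of $\Pi_{i+1}$. An interval which does not contain $j$ lies on one side of $j$. So $m_{i,j}$ is the least common multiple of
\[
u_{i,j}=\Pi_i\prod_{\max I<j}p_{i,I}\qquad\text{and}\qquad
v_{i,j}=\Pi_i\prod_{\min I>j}p_{i,I}.
\]
We have $u_{i,j}\mid u_{i,j+1}$ and $v_{i,j+1}\mid v_{i,j}$, and all these numbers are multiples of $\Pi_i$ and divisors of $\Pi_{i+1}$. Thus $\{u_{i,j}\}$ and $\{v_{i,j}\}$ are chains, and Theorem \ref{T4} gives (b).

To prove (c), define $\psi_i:\ZT^2\to\ZZ_{q_i}^2$ by
\[
\psi_i(x_1,x_2)=\big(\lfloor d_iq_ix_1\rfloor,\lfloor d_iq_ix_2\rfloor\big)\bmod q_i.
\]
This map takes Lebesgue measure to the uniform measure. For $y\in K_{i,j}$ we have $\psi_i(x+y)=\psi_i(x)+\psi_i(y)$, and $\psi_i$ maps $K_{i,j}$ homomorphically onto $L_j$. The set $G=\psi_i^{-1}(G_i)$ has measure less than $2^{-i}$, and by \eqref{nik}
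\[
\max_{1\le j\le q_i}R_{K_{i,j}}\ZI_G(x)>1-2^{-i},\quad x\in\psi_i^{-1}(H_i).
\]
The last set has measure greater than $1-2^{-i}$, so (c) follows from Lemma \ref{L8}.

Finally, by duality, one finite subgroup lies in the sum of two others if its Riemann sum preserves every character preserved by both of theirs. The description of types shows that $K_{i,j}\subset K_{i',j'}$ for $i<i'$. Since each nonempty $J$ is an interval, it also shows that $K_{i,j'}\subset K_{i,j}+K_{i,j''}$ for $j<j'<j''$. This proves (d).
\end{proof}

\end{document}
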